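# Stochastic inflation to third subleading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the master equation of light scalar fields in de Sitter space through next-to-next-to-next-to-leading order (N³LO), for any number of fields and any smooth potential. Starting from the standard premise that the late-time dynamics is Markovian, we show that at this order the equation can be reduced to an ordinary Fokker–Planck equation with detailed balance. Its equilibrium is the zero-mode weight on the sphere. All other corrections enter a friction matrix, which we compute in closed form and which contains no coarse-graining scale. As an independent test, the equation reproduces the singlet exponent of the large-$N$ $O(N)$ model through the same order.

---

*Introduction—* The master equation of an open system depends on where the boundary between system and environment is drawn. Moving the boundary changes the drift and the noise, but leaves the relaxation rates unchanged. How much of the environment must one actually trace out to find those rates?

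In de Sitter (dS) space, the long modes of a light scalar obey Starobinsky's Fokker–Planck (FP) equation [1,2]. For $\lambda\phi^4$ this is the first term of an expansion in $\sqrt\lambda$, and the next-to-leading order (NLO) was obtained in [3,4]. Li derived the equation from a reduced density matrix and computed the diffusion coefficients to second order in $V''$ [5]. That calculation keeps the leading multipole, retains only Gaussian noise and leaves renormalization implicit, so its predictions depend on the coarse-graining parameter $\varepsilon$. The sequel adds unrenormalized non-Gaussian diffusion [6]; see [7,8] for related formulations.

In soft dS effective theory [9], a third-derivative term [10] and a two-loop diffusion term [11] have been found for $\lambda\phi^4$ at next-to-next-to-leading order (NNLO). A recent account describes NLO as complete and NNLO as partly known [12]. We know of no N³LO result.

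In this Letter we obtain both NNLO and N³LO in full, for $N$ fields with an arbitrary potential on a fixed dS background. We first use the freedom to redefine the system to bring the generator to a normal form with finitely many universal coefficients. We then fix those coefficients in massive perturbation theory, where the rates are poles of elementary functions. The result also holds for massless fields, where perturbation theory in the coupling fails.

Several of our tools come from earlier work. We use the zero-mode expansion on the sphere of [13,14] and the harmonic analysis of [15]. Stochastic parameters were matched to perturbative field theory in [16], field redefinitions were used to simplify the FP equation in [10], and anomalous dimensions were extracted from bubble diagrams in [17,18].

*Late-time generator from the sphere—* We set $H=1$ and define $\varphi=\sqrt{8\pi^2}\,\phi$ and $v=8\pi^2V/3$. Bunch–Davies correlators are continuations of correlators on $S^4$ with action
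$$S=\int_{S^4}\Big[\tfrac16(\nabla\varphi)^2+v(\varphi)\Big],\qquad \int_{S^4}1=1 .\tag{1}$$
The potential is taken to vary slowly, $v(\varphi)=\bar v(g\varphi)$ with $g\ll1$, so each field derivative counts as one power of $g$. The rates start at order $g^2$, and N$^k$LO means relative order $g^{2k}$. For $V=\lambda\phi^4/4$ one has $g^4=\lambda/24\pi^2$. All statements below hold order by order in $g$.

We split $\varphi=x+\hat\varphi$, where $x$ is the constant mode, and define
$$e^{-U(x)}=\int D\hat\varphi\,e^{-S}.\tag{2}$$
Denoting derivatives by subscripts, we have
$$U=v_r+\tfrac16\big(2\zeta(3)+\tfrac{23}{54}\big)\,{\rm tr}\,(v_r'')^3+O(g^8),\qquad v_r=v-\tfrac{I_2}{4}v_{ij}v_{ij}-\tfrac{I_3}{12}v_{ijk}v_{ijk}.\tag{3}$$
Here $v$ is normal ordered with the massless propagator $\hat G$ of $\hat\varphi$, and $I_n=\int_{S^4}\hat G^n$. We use $v_r$ as the renormalized potential. It is quartic whenever $v$ is.

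Let $(f,h)$ be the average of $fh$ with weight $e^{-U}$, and define
$$\partial_i^\dagger=U_i-\partial_i,\qquad M_{ij}=U_{ij},\qquad \ell=\partial_k^\dagger\partial_k,\qquad \ell_M=\partial_k^\dagger M_{kl}\partial_l .\tag{4}$$
For a function $f$, let $[f]$ be the local function of $\varphi$ whose average over $\hat\varphi$ at fixed $x$ equals $f(x)$. Place two such operators at geodesic distance $\theta$, and continue $u=\sin^2(\theta/2)=e^t$ to large values. For timelike separation, $t$ becomes the proper time up to a constant. Each diagram is a polynomial in $t$ plus terms suppressed by powers of $u$. Dropping the latter and integrating by parts in $x$ gives
$$\big\langle[f]\,[h]\big\rangle\to\big(f,\mathcal C(t)h\big),\tag{5}$$
where $\mathcal C(t)=1+O(g^2)$ is a series of differential operators.

*1. Assumption—* We take one dynamical input from the literature: $\mathcal C(t)$ obeys a closed first-order equation with a $t$-independent generator. This is the statement that a late-time master equation exists. It follows from the closure of the powers of the long-wavelength field under mixing [3,4,9,10], and we do not rederive it. It allows memory that decays over a Hubble time. With $\mathcal C_0=\mathcal C(0)$, it reads
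$$\mathcal C(t)=\mathcal C_0^{1/2}e^{-t\mathcal L}\,\mathcal C_0^{1/2},\qquad \mathcal L=-\mathcal C_0^{-1/2}\,\dot{\mathcal C}(0)\,\mathcal C_0^{-1/2}.\tag{6}$$
The eigenvalues $\Lambda_n$ of $\mathcal L$ are the relaxation rates. They are exponents of dS-invariant correlators, so they are the same in flat and global slicing.

*2. Normal form—* The operator $\mathcal L$ is symmetric and annihilates constants. It is also additive for decoupled fields, which bounds its differential order by $r$ at order $g^{2r}$, for $r\ge2$. A real symmetric differential operator has even order. Hence $\mathcal L$ is of second order through NNLO. At N³LO there is a single fourth-order term, which an orthogonal transformation removes. These steps are derived in the Supplemental Material.

*Fokker–Planck equation and the friction matrix—* Our main result is that, through N³LO, the master equation can be written as
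$$\boxed{\ \partial_tP=\partial_i\Big[(Z^{-1})_{ij}\big(\partial_jP+U_jP\big)\Big]\ }\tag{7}$$
with the friction matrix
$$\boxed{\ Z=Z_0(M)-z_1\,\ell M-z_2\{M,\ell M\}-z_3\,\ell_MM-z_4\,\ell^2M+z_5\,\partial_kM\,\partial_kM+O(g^8).\ }\tag{8}$$
The operators $\ell$ and $\ell_M$ act on each entry of $M$, and products are matrix products. The coefficients are
$$Z_0(M)=\tfrac12\Big(1+\sqrt{1-\tfrac43M}\Big)=1-\frac M3-\frac{M^2}9-\frac{2M^3}{27}+\cdots,$$
$$z_1=\frac{41}{36}-\frac{\pi^2}6,\qquad z_4=\frac{569}{648}-\frac{\pi^2}{36}-\frac{\zeta(3)}2,\qquad z_5=\frac{\pi^2}4-\frac{56}{81},$$
$$z_2=z_4+\frac1{27},\qquad z_3=2z_4-\frac1{27}.\tag{9}$$

Equations (7)–(9) give every $\Lambda_n$ with relative error $O(g^8)$. Setting $Z=1$ and $U=v$ returns Starobinsky's equation. All ultraviolet divergences are absorbed in $U$.

Third-derivative terms such as those of [6,10] can therefore be removed by a time-independent redefinition of the operators. A generator truncated at a third derivative does not preserve positivity [19], whereas (7) is a genuine diffusion as long as $Z>0$.

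The function $U$ is the constraint effective potential, which was conjectured in [20,21] to be the potential of the stochastic theory. Equation (7) shows that $U$ can indeed be used, provided the friction is corrected as well. With $Z=1$ the rates are already wrong at NLO.

*1. Checks—* The matching is overdetermined. At first order in the interaction, seven conditions fix the four numbers $z_1,\dots,z_4$. At second order, every monomial interaction gives an equation for $z_5$, and all of these equations agree.

At NLO and for one field, the variable $x-U'/6$ turns (7) into Starobinsky's equation with potential $U+(U'^2-U'')/6$. In our units, the exact-dS equation of [5] has drift $-v'(1+v''/3)$ and diffusion $1+2v''l_\varepsilon$, where $l_\varepsilon=\ln(\varepsilon/2)-\psi(3/2)$. The variable $x-v'l_\varepsilon$ turns it into Starobinsky's equation with potential $v+v'^2/6+v''l_\varepsilon$. The two agree up to a multiple of $v''$, which is the tadpole relating the two definitions of the potential.

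The strongest test is the $O(N)$ model at large $N$, which is solvable at finite coupling (see [18]). Its lowest singlet exponent sums bubble chains of every length and is not used in the matching. We show in the Supplemental Material that (8) reproduces it through N³LO.

*2. Quartic potential—* Take one field with renormalized potential $\lambda\phi^4/4$, and put $y=gx$. The rates are the eigenvalues of
$$-g^2e^{U}\partial_y\big(e^{-U}Z^{-1}\partial_yf\big)=\Lambda f,\qquad U=\frac{y^4}4+\Big(9\zeta(3)+\frac{23}{12}\Big)g^6y^6,\tag{10}$$
where
$$\begin{aligned}Z={}&1-g^2y^2+g^4\Big[\big(\pi^2-\tfrac{47}6\big)y^4+\tfrac{41}6-\pi^2\Big]\\&+g^6\Big[\big(\tfrac{1477}9+3\pi^2-108\zeta(3)\big)y^2-\big(\tfrac{2348}{27}-\tfrac{8\pi^2}3-48\zeta(3)\big)y^6\Big].\end{aligned}\tag{11}$$
Solved as a series in $g^2$, this Sturm–Liouville problem gives the spectrum of the massless theory through order $\lambda^2$.

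*3. Several fields—* Let $\Phi=-U/6-\tfrac{z_1}4(U_kU_k-2U_{kk})$. Through NNLO, (8) can be rewritten as
$$Z=(1+\Phi'')^2+\big(1-\tfrac{\pi^2}6\big)M^2 .$$
Regarded as a metric on field space, the first term is flat, with Cartesian coordinates $x_i+\Phi_i$. The Gauss equation then gives
$$R_{ijkl}=\Big(1-\frac{\pi^2}6\Big)\big(U_{ikm}U_{jlm}-U_{ilm}U_{jkm}\big)+O(g^8).\tag{12}$$
Canonical fields thus diffuse in a curved field space from NNLO onward. For $N\ge2$ and a generic potential, no change of field variables makes the diffusion constant.

*Conclusions—* We have reduced the late-time dynamics of light scalars to the FP equation (7) and computed its coefficients through N³LO. For exact dS, this completes the higher-order FP equation of [5], removes its dependence on the coarse-graining scale, and extends it by one further order and to any number of fields.

The derivation is perturbative in $g$ and rests on the premise (6). We have not included gravitational backreaction or the phase-space equation, both of which are considered in [5]. Nor have we computed $\mathcal C_0$, which fixes the amplitudes multiplying $e^{-\Lambda_nt}$. At the next order, the fourth-derivative structure $U_{ijm}U_{klm}\partial_i\partial_j\partial_k\partial_l$ becomes possible, and its coefficient remains to be determined.

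---

# Supplemental Material

## A. Harmonic analysis on the sphere

Here we collect the integrals needed for the matching.

The harmonic transform
$$\mathcal T[F](L)=\int_0^1du\;6u(1-u)\,F(u)\,\frac{C_L^{3/2}(1-2u)}{C_L^{3/2}(1)}$$
turns convolutions into products. For a power,
$$\mathcal T[u^{-\gamma}]=\frac{6\,\Gamma(2-\gamma)\Gamma(L+\gamma)}{\Gamma(\gamma)\Gamma(L+4-\gamma)} .\tag{A1}$$
After continuation in $L$, a large-distance term $u^{-\gamma}$ corresponds to a pole at $L=-\gamma$ [15].

We write $s=L(L+3)/3$ and $\mu=m^2/3=\mu(\Delta)$, with $\mu(\Delta)=\Delta(1-\Delta/3)$. The massive propagator has transform $1/(s+\mu)$, and in position space
$$G_\Delta=\tfrac12\Gamma(\Delta)\Gamma(3-\Delta)\,{}_2F_1(\Delta,3-\Delta;2;1-u)\ \to\ \frac{A(\Delta)}\Delta u^{-\Delta},\qquad A(\Delta)=\frac{\Gamma(1+\Delta)\Gamma(3-2\Delta)}{2\Gamma(2-\Delta)} .$$
For small $\Delta$,
$$\ln A=-2\Delta+\alpha\Delta^2+\beta\Delta^3+\cdots,\qquad \alpha=\frac{\pi^2}3-2,\qquad \beta=2\zeta(3)-\frac83 .\tag{A2}$$

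For a multi-index $k$, let $B_k=\mathcal T\big[\prod_iG_{\Delta_i}^{k_i}\big]$ and $\tau=\sum_ik_i\Delta_i$. Comparing the leading power of the product with that of $G_\tau$ gives
$$B_k=\frac{R_k}{s+\mu(\tau)}+P_k(s),\qquad R_k=\frac{\tau}{A(\tau)}\prod_i\Big(\frac{A(\Delta_i)}{\Delta_i}\Big)^{k_i},\tag{A3}$$
where $P_k$ is analytic for ${\rm Re}\,L>-1$.

### The bubble

The massless propagator without its zero mode is $\hat G=\frac1{2u}-\ln u-\frac73$ [12]. Put $h=\psi(L+2)+\gamma_E$ and $q=3s+2$. Expanding (A1) about $\gamma=2,1,0$ gives, for $L>0$,
$$\mathcal T\Big[\frac1{4u^2}\Big]=\kappa-3h,\qquad \mathcal T\Big[-\frac{\ln u+7/3}u\Big]=\frac6q\Big(2h-\frac1q-\frac73\Big),$$
$$\mathcal T\big[(\ln u+\tfrac73)^2\big]=\frac4{sq}\Big(2h-\frac1q-\frac1s-\frac{10}3\Big),$$
where $\kappa$ is a divergent constant. Since $4/(sq)=2/s-6/q$, the sum is
$$\mathcal T[\hat G^2]=\kappa+\Big(\frac4s-3\Big)h-\frac{14}{3s}-\frac2{s^2}.\tag{A4}$$
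Near $s=0$ we have $h=1+\frac\alpha2s-\big(\frac\beta2+\frac13+\frac\alpha6\big)s^2+\cdots$. The coefficient of $s$ in (A4) is therefore
$$p=-\frac43-\frac{13\alpha}6-2\beta .\tag{A5}$$

For one field, $P_k$ is the part of $B_k$ with nonnegative powers of $s$ in the region $\mu\ll|s|\ll1$. Write $G_\Delta=1/\mu+\hat G_\Delta$ and expand $G_\Delta^k$. Terms with fewer than two factors of $\hat G_\Delta$ do not contribute to $P_k$, so
$$P_k'(0)=\binom k2\mu^{2-k}\big(p+O(\mu)\big).$$
At $L=-\Delta$ we have $s=-\mu$. With $j=k-1$, (A3) then gives
$$\mu^k\big[B_k(-\Delta)-B_k(0)\big]=\frac Ej-\frac{kj}2\,p\,\Delta^3+O(\Delta^4),\tag{A6}$$
$$E=\frac{(1-\Delta/3)^{k+1}A(\Delta)^k}{(1-k\Delta/3)\,\big(1-(k+1)\Delta/3\big)\,A(k\Delta)} .$$

### The zero-mode potential

Because $\int\hat G=0$, only one-particle-irreducible vacuum graphs contribute to $U$. After normal ordering, those with at most three lines are the double bond, the triple bond and the triangle. The triangle equals
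$$\sum_{L\ge1}\frac{(L+1)(L+2)(2L+3)}{6\,s^3}=2\zeta(3)+\frac{23}{54},$$
which gives (3).

## B. Normal form of the generator

Here we derive the form (7) and list the terms that can appear in $Z$. An ultraviolet regulator that preserves the symmetries is understood. The coefficients found in Sec. C are finite when it is removed at fixed $U$.

### Symmetry and connectedness

The correlator (5) is symmetric in $f$ and $h$, so $\mathcal C(t)$ and $\mathcal L$ are symmetric. The definition of $[f]$ gives $\langle[f]\rangle=(f,1)$. Hence $\mathcal C(t)1=1$ and $\mathcal L1=0$. The graph with a single line gives $\mathcal C=1-(t+\frac73)\ell+O(g^4)$, so $\mathcal L=\ell+O(g^4)$.

At fixed $x$, each Feynman graph is a contraction of derivatives of $f$, $h$ and $v$, multiplied by a function of $u$ that does not depend on the potential. This structure survives when we eliminate $v$ in favor of $U$, integrate by parts and form (6). None of these steps creates a closed index loop, so the coefficients are also independent of $N$.

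Move all derivatives in $\mathcal L$ to the right and replace them by commuting vectors $\xi_i$. The result is a polynomial in connected graphs, whose vertices are tensors $U_{i\dots}$ or vectors $\xi_i$ and whose lines are index contractions. A term of order $g^{2r}$ has $r$ lines.

Now take two decoupled sets of fields, $U=U_A+U_B$. Then $\mathcal C=\mathcal C_A\otimes\mathcal C_B$, and (6) gives $\mathcal L=\mathcal L_A+\mathcal L_B$. Every connected graph is additive in the same way. Since $N$ is arbitrary, distinct connected graphs are algebraically independent, and an additive polynomial in them must be linear. Thus $\mathcal L$ is a sum of connected graphs, as in the usual linked-cluster argument.

### Reduction to second order

A connected graph with $r$ lines has at most $r+1$ vertices. For $r\ge2$ at least one of them is a $U$, so at most $r$ are $\xi$'s. Each order of $\mathcal L$ is separately symmetric and so has even differential order. The terms with $r\le3$ are therefore of second order. For $r=4$, the only possible fourth-order term is $U_{ijkl}\partial_i\partial_j\partial_k\partial_l$.

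To remove it, consider
$$X=\partial_i^\dagger\partial_j^\dagger\,U_{ijk}\,\partial_k-\partial_k^\dagger\,U_{ijk}\,\partial_i\partial_j .$$
This operator is of order $g^6$, antisymmetric and additive, and it annihilates constants. Its commutator with $\ell$ is
$$[\ell,X]=-4U_{ijkl}\partial_i\partial_j\partial_k\partial_l+\text{lower derivatives}.$$
Conjugating $\mathcal L$ by the exponential of a suitable multiple of $X$ cancels the fourth-order term and preserves all the properties above. Symmetry then excludes a third-order term.

A symmetric second-order operator that annihilates constants has the form $\partial_i^\dagger K_{ij}\partial_j$ with $K$ symmetric. Setting $Z=K^{-1}$ and $P=e^{-U}f$ gives (7).

### Allowed terms

Both $K$ and $Z$ are sums of connected graphs with two free indices. At order $g^2$ the only graph is $U_{ij}$. At order $g^4$ the graphs are $U_{ik}U_{kj}$, $U_{ijk}U_k$ and $U_{ijkk}$. At order $g^6$, symmetrizing in $i,j$, there are ten:

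- with one vertex, $U_{ijkkll}$;
- with two vertices, $U_{ijkl}U_{kl}$, $U_{ikl}U_{jkl}$, $U_{ijkll}U_k$, $U_{ijk}U_{kll}$ and $U_{ikll}U_{kj}$;
- with three vertices, $U_{ijk}U_{kl}U_l$, $U_{ijkl}U_kU_l$, $U_{ik}U_{kjl}U_l$ and $U_{ik}U_{kl}U_{lj}$.

After a triangular change of basis, the general $Z$ is (8), with an unknown series $Z_0$ and unknown $z_1,\dots,z_5$, plus
$$z_6\,\partial_kM\,\partial_k{\rm tr}M+b_1\partial^2M+b_2\{M,\partial^2M\}+b_3M_{kl}\partial_k\partial_lM+b_4\,\ell\,\partial^2M+b_5\,\partial^4M .\tag{B1}$$

## C. Computation of the friction coefficients

The coefficients do not depend on the potential, so we may compute them for $v=\frac12\sum_i\mu_i\varphi_i^2+\delta$, with generic small masses and a perturbation $\delta$.

Let $O_k=\prod_i:\!\varphi_i^{k_i}\!:$ be Wick ordered with the full massive propagator. Averaging over $\hat\varphi$ turns it into the Hermite monomial in $x$ with variances $1/\mu_i$, which we denote by the same symbol. These monomials obey
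$$\langle O_aO_bO_{a+b}\rangle=(a+b)!\,\mu^{-a-b},\tag{C1}$$
in multi-index notation.

### Free fields

For $\delta=0$, the elementary rates of (7) are $\mu_i/Z_0(\mu_i)$. They must equal $\Delta_i$. Hence $Z_0(\mu)=1-\Delta/3$, which is the function in (9).

### First order in the interaction

Take $\delta=c\,O_{2k}/(2k)!$. In the field theory, the transform of $\langle O_kO_k\rangle$ is $k!B_k-cB_k^2$. By (A3), its pole moves by
$$\delta\Lambda=\frac{c\,R_k}{k!\,(1-2\tau/3)} .\tag{C2}$$

On the FP side, we first set $b_1=\dots=b_5=0$. The Hessian of $\delta$ is an eigenfunction of the unperturbed $\ell$ and $\ell_M$, with eigenvalues
$$\omega_{ij}=2\sum_lk_l\mu_l-\mu_i-\mu_j,\qquad \omega'_{ij}=2\sum_lk_l\mu_l^2-\mu_i^2-\mu_j^2 .$$
The variation of $Z_0(M)$ is a divided difference. Therefore $\delta Z_{ij}=-F_{ij}\,\partial_i\partial_j\delta$, with no sum, where
$$F_{ij}=\frac1{3-\Delta_i-\Delta_j}+\big[z_1+z_2(\mu_i+\mu_j)\big]\omega_{ij}+z_3\omega'_{ij}+z_4\omega_{ij}^2 .\tag{C3}$$
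With $K_i=\Delta_i/\mu_i$, the generator changes by
$$\delta\mathcal L=\sum_iK_i(\partial_i\delta)\partial_i+\sum_{ij}\partial_i^\dagger K_iK_jF_{ij}(\partial_i\partial_j\delta)\,\partial_j .$$
Its diagonal element in the state $O_k$ follows from (C1):
$$\delta\Lambda=\frac{c}{k!\,\mu^k}(\tau+\Sigma),\qquad \Sigma=\sum_{ij}k_i\Delta_i\,k_j\Delta_j\,F_{ij}.$$
Comparison with (C2) requires
$$\Sigma=\tau\left[\frac{\prod_i\big[(1-\Delta_i/3)A(\Delta_i)\big]^{k_i}}{(1-2\tau/3)A(\tau)}-1\right].\tag{C4}$$

Let $\tau_n=\sum_ik_i\Delta_i^n$. We expand the left side of (C4) using (C3), and the right side using (A2). The coefficients are:

| Monomial | FP equation | Field theory |
|---|---|---|
| $\tau^2$ | $\frac13$ | $\frac13$ |
| $\tau^3$ | $2z_1$ | $\frac5{18}-\alpha$ |
| $\tau\tau_2$ | $\frac29-2z_1$ | $\alpha-\frac1{18}$ |
| $\tau^4$ | $4z_4$ | $\frac{29}{162}-\frac\alpha3-\beta$ |
| $\tau_2^2$ | $\frac2{27}-2z_2+2z_4$ | $0$ |
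| $\tau\tau_3$ | $\frac2{27}+\frac23z_1-2z_2-2z_3+2z_4$ | $\beta-\frac1{81}$ |
| $\tau^2\tau_2$ | $-\frac23z_1+4z_2+2z_3-8z_4$ | $\frac\alpha3-\frac1{54}$ |

These seven conditions have the unique solution
$$z_1=\frac5{36}-\frac\alpha2,\qquad z_4=\frac{29}{648}-\frac\alpha{12}-\frac\beta4,\qquad z_2=z_4+\frac1{27},\qquad z_3=2z_4-\frac1{27}.\tag{C5}$$

We now show that $b_1,\dots,b_5$ vanish. Add a field $\varphi_0$ that does not appear in $O_k$, and multiply $\delta$ by $:\!\varphi_0^4\!:$ or by $:\!\varphi_0^2\!:$. The field-theory shift of the level $O_k$ is then zero. In the FP equation only the $b$ terms survive the average over $x_0$, whatever the values of the $z$'s.

The quartic factor isolates $b_5$, so $b_5=0$. The quadratic factor then gives
$$\sum_{ij}k_i\Delta_i\,k_j\Delta_j\big[b_1+b_2(\mu_i+\mu_j)+b_3\mu_0+b_4\omega_{ij}\big]=0 .$$
The leading order gives $b_1=0$. The next order reads $2(b_2-b_4)\tau\tau_2+b_3\mu_0\tau^2+2b_4\tau^3=0$, so $b_2=b_3=b_4=0$.

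### Second order in the interaction

To fix $z_6$, take $\delta=\frac12\varphi_2\big(c:\!\varphi_1^2\!:+\,c':\!\varphi_3^2\!:\big)$ and consider the rate of $\varphi_1$ at order $cc'$. There is no Feynman graph, since $\varphi_3$ has nothing to contract with. In the FP equation, the terms of (8) contribute only expressions proportional to $:\!x_3^2\!:$, which average to zero. The remaining term shifts $Z_{11}$ by the constant $z_6cc'$. Thus $z_6=0$.

To fix $z_5$, take one field and $\delta=c\,O_{k+1}/(k+1)!$ with $k\ge2$. Put
$$j=k-1,\qquad \nu=\langle\delta''^2\rangle=\frac{c^2}{j!\,\mu^j},\qquad U=\tfrac12\mu x^2+\delta+\delta_2,$$
where $\delta_2=O(c^2)$.

In the field theory, the self-energy is $\Pi(L)=-c^2B_k(L)/k!$, and the lowest rate moves by $\delta\Lambda=\Pi(-\Delta)/(1-2\Delta/3)$. The variance of the zero mode is $1/(\mu+\Pi(0))$. Computing the same variance with the weight $e^{-U}$ gives
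$$\Pi(0)=\langle\delta_2''\rangle-\frac{\nu}{k\mu}.$$
Using (A6), and defining $\chi_0=(3-\Delta)/(3-2\Delta)$, we obtain
$$Z_0\,\delta\Lambda=\chi_0\langle\delta_2''\rangle-\frac{\chi_0\nu}{k\mu}\Big[1+\frac Ej-\frac{kj}2p\Delta^3\Big].\tag{C6}$$

On the FP side, differentiate $\mathcal Lf=\Lambda f$ and set $\Psi=f'/Z$. This gives
$$(\ell+M)\Psi=\Lambda Z\Psi,\tag{C7}$$
with unperturbed solution $\Psi=1$, $\Lambda=\Delta$. The first-order change in $Z$ is $-F_j\delta''$, where
$$F_j=\frac1{3-2\Delta}+z_1j\mu+(2z_2+z_3)j\mu^2+z_4j^2\mu^2 .$$
Define $\chi_j=1+\Delta F_j$, which agrees with $\chi_0$ at $j=0$. The first-order solution of (C7) is $\Psi^{(1)}=-\chi_j\delta''/(j\mu)$.

Orthogonality gives $\langle\delta'\delta'''\rangle=0$ and $\langle\delta'''^2\rangle=j\mu\nu$. The second-order change in $Z$ therefore has Gaussian average
$$-F_0\langle\delta_2''\rangle+\nu J,\qquad J=\tfrac12Z_0''(\mu)+(z_5-2z_2)j\mu .$$
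Averaging (C7) at second order now yields
$$Z_0\,\delta\Lambda=\chi_0\langle\delta_2''\rangle-\frac{\nu\chi_j^2}{j\mu}-\Delta\,\nu J .\tag{C8}$$

The divergent quantity $\delta_2$ cancels between (C6) and (C8), leaving
$$j\mu\Delta\,J=\chi_0\frac{j+E}{j+1}-\chi_j^2-\frac{j^2}2p\Delta^3+O(\Delta^4).\tag{C9}$$
From (A2) and (C5),
$$\frac{j+E}{j+1}=\chi_0+\big(\tfrac16-\alpha\big)j\Delta^2+\Big[\big(\tfrac{31}{162}-\tfrac\alpha3-2\beta\big)j+\big(\tfrac{11}{162}-\tfrac\alpha3-\beta\big)j^2\Big]\Delta^3,$$
$$\chi_j=\chi_0+z_1j\Delta^2+\Big[\big(\tfrac{55}{324}-\tfrac\alpha6-\beta\big)j+z_4j^2\Big]\Delta^3 .$$
Equation (C9) becomes
$$-\frac j9\Delta^2-\frac{5j}{27}\Delta^3+(z_5-2z_2)j^2\Delta^3=-\frac j9\Delta^2-\frac{5j}{27}\Delta^3-\Big(\frac7{324}+\frac\alpha6+\frac\beta2+\frac p2\Big)j^2\Delta^3 .$$
The terms linear in $j$ agree with no adjustable parameter. The terms in $j^2$, together with (A5), give
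$$z_5=\frac{131}{162}+\frac{3\alpha}4=\frac{\pi^2}4-\frac{56}{81}$$
for every $k$. This establishes (8) and (9).

## D. Check at large $N$

Here we compute the lowest singlet rate $\Lambda$ of the $O(N)$ model in two independent ways.

Write $U=N\,\mathcal U(\rho)$ with $\rho=x^2/2N$, and define $\mu=\mathcal U'$ and $w=2\rho\,\mathcal U''$. At large $N$ the equilibrium measure concentrates at $2\rho\mu=1$. Both $\mu$ and $w$ are of order $g^2$, and we keep their ratio arbitrary.

### From the Fokker–Planck equation

Radial fluctuations are Gaussian, with curvature $2\mu+w$. Hence $(2\mu+w)/\Lambda$ equals the radial component of $Z$.

The Hessian is $M=\mu+w\mathsf P$, where $\mathsf P$ is the radial projector. On functions of $\rho$, the operator $\ell$ acts as $(2\rho\mu-1)\partial_\rho$, which vanishes at the saddle. On the projector, $\ell\mathsf P=\mathsf P/\rho$. The radial components at the saddle are therefore
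$$\ell M=2\mu w,\qquad \ell_MM=2\mu^2w,\qquad \ell^2M=4\mu^2w,\qquad \partial_kM\partial_kM=\mu w^2 .$$
Substituting in (8) gives
$$\frac{2\mu+w}\Lambda=Z_0(\mu+w)+\big(\alpha-\tfrac5{18}\big)\mu w+\big(\alpha+3\beta-\tfrac{11}{18}\big)\mu^2w+\big(\tfrac{13}{27}+\tfrac{13\alpha}{12}+\beta\big)\mu w^2+O(g^8).\tag{D1}$$

### From the bubble chain

Let $v=N\mathcal V(\varphi^2/2N)$. The singlet poles solve $2/\mathcal V''+B_2(L)=0$.

At fixed zero mode, the gap equation is $\mu=\mathcal V'\big(\rho+\frac12\hat G_\Delta|_{u=0}\big)$. Differentiating it gives $2/\mathcal U''=2/\mathcal V''+B_2(0)-\mu^{-2}$. With $\eta=\mu(\Lambda)$ and $\mu_2=\mu(2\Delta)$, the pole condition becomes
$$\frac{2\mu+w}w+\frac{Q\eta}{\mu_2-\eta}-p\mu^2\eta=O(g^8),$$
where
$$Q=\frac{\mu^2R_2}{\mu_2}=1+\big(\tfrac19-2\alpha\big)\Delta^2+\big(\tfrac2{27}-6\beta\big)\Delta^3+\cdots .$$
Solving for $Y=(2\mu+w)/\eta$ through order $g^6$, we find
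$$\begin{aligned}Y&=\frac{2\mu-(Q-1)w-p\mu^2w^2}{\mu_2}\\&=1+\frac\mu3+\frac{\mu^2}3+\frac{10\mu^3}{27}+\big(\alpha-\tfrac1{18}\big)\mu w+\big(\alpha+3\beta-\tfrac5{54}\big)\mu^2w-\frac p2\mu w^2 .\end{aligned}$$
Since $\eta/\Lambda=Z_0(\eta)$, we have
$$\frac{2\mu+w}{\Lambda}=Y\,Z_0\!\Big(\frac{2\mu+w}Y\Big).$$
Expanding this expression and using (A5) reproduces every term of (D1).
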